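\documentclass{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{lmm}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{theorem-non}{Theorem}
\newtheorem*{corollary-non}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{context}[subsection]{Context}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rk}{rank}
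\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tor}{Tor}

\title{On the rank of differential modules without flags\\ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound from below the rank of a free differential module with nonzero homology of finite length over a regular local ring of characteristic $2$ and dimension $d$, assuming neither a flag nor a grading. The bound is $2^{d/q}$, where $q$ is any power of $2$ not smaller than an Artin--Rees number of the differential, which we call its slope. For $q=2$ and $d$ even the bound is attained. It follows that the rank is at least $2^{d/(2L)}$ when the homology has Loewy length $L$. We also obtain an exponential lower bound for graded matrix factorizations, which falls short of the Buchweitz--Greuel--Schreyer conjecture in degree at least three.
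\end{abstract}
\tableofcontents

\section*{Introduction}
Let $(Q,\m)$ be a regular local ring of dimension $d$. A free differential module is a free $Q$-module $X$ of finite rank with an endomorphism $\delta$ such that $\delta^2=0$. Suppose that its homology $H(X)=\ker\delta/\operatorname{im}\delta$ is nonzero and of finite length. How small can the rank of $X$ be?

L.~Avramov, R.-O.~Buchweitz and S.~Iyengar conjectured the lower bound $2^d$ when $X$ has a \emph{flag}, that is, a basis in which $\delta$ is strictly triangular (see \cite[Conjecture 5.3]{abi}). M.~Walker proved it for free resolutions in characteristic different from $2$ (see \cite{wa}), while S.~Iyengar and M.~Walker disproved it for complexes in those characteristics (see \cite{iw}). In characteristic $2$ the conjecture was recently proved by K.~VandeBogert in \cite{vdb}. Writing $\lambda$ for the length of the homology, his proof consists of the two inequalities
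\begin{equation*}
2^d\,\lambda(X)\;\leq\;\lambda(X\otimes_QX)\;\leq\;\rk(X)\,\lambda(X).
\end{equation*}

Without a flag the second inequality is false, and so is the conclusion: there are examples of rank $2^{\lceil d/2\rceil}$ (see Example \ref{spinor}). Yet this is the case which matters for hypersurface singularities. In characteristic $2$, a matrix factorization of size $s$ determines a differential module of rank $2s$, which in general has no flag. R.-O.~Buchweitz, G.-M.~Greuel and F.-O.~Schreyer conjectured in \cite{bgs} that a nontrivial matrix factorization of an isolated singularity in $d$ variables has size at least $2^{\lfloor (d-1)/2\rfloor}$. For $d$ even, the characteristic $2$ case of their conjecture would follow from the inequality $\rk(X)\geq 2^{d/2}$ for all $X$.

We prove this inequality for one class of differential modules, and a weaker one for all the others. We say that $X$ has \emph{slope at most $c$} if, after replacing $X$ by a homotopy equivalent module and assigning weights to a basis, every boundary of order at least $j+c$ is the boundary of an element of order at least $j$ (see Definition \ref{slope}). Every $X$ has finite slope, and bounded complexes have slope at most $1$.

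\begin{theorem-non}{\textup{(\ref{rank theorem})}}
Let $Q=k[[x_1,\dots,x_d]]$, with $k$ a field of characteristic $2$, and let $q$ be a power of $2$. If $X$ is a free differential $Q$-module of slope at most $q$ with nonzero homology of finite length, then
\begin{equation*}
\rk(X)\geq 2^{d/q}.
\end{equation*}
If $d$ is even, the least rank of such a module of slope at most $2$ is exactly $2^{d/2}$.
\end{theorem-non}

The hypothesis puts no bound on the entries of $\delta$, which are arbitrary power series, nor on the length of $H(X)$. The slope can be estimated from the homology alone, and this gives the following

\begin{corollary-non}{\textup{(\ref{loewy bound})}}
Let $(Q,\m)$ be a regular local ring of characteristic $2$ and dimension $d$. If $X$ is a free differential $Q$-module with $H(X)\neq0$ and $\m^LH(X)=0$, then $\rk(X)\geq 2^{d/(2L)}$.
\end{corollary-non}

For matrix factorizations we find:

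\begin{corollary-non}{\textup{(\ref{mf bound})}}
Let $f$ be a form of degree $D\geq2$ over a field of characteristic $2$, whose singular locus has codimension $c$ in affine space. Let $q\geq D$ be a power of $2$. Then every nonzero reduced graded matrix factorization of $f$ has size at least $2^{c/q-1}$.
\end{corollary-non}

This does not settle the Buchweitz--Greuel--Schreyer conjecture, even in characteristic $2$: when $D\geq3$ our exponent is smaller than the predicted one. Earlier results on that conjecture include D.~Erman's theorem for generic polynomials of given degree and strength (see \cite{er}), a linear bound for Ulrich bundles (see \cite{lrt}) and the conjectured bound for Ulrich bundles on hypersurfaces of even degree (see \cite{kth}). The corollary above needs neither genericity nor the Ulrich property.

Our main tool is the Tate construction of \cite{vdb}, which we use for a second purpose. Performed over the ground field rather than over $Q$, it doubles the order to which the variables act, while it leaves the order of the contracting homotopy unchanged. After $\log_2q$ steps the two orders balance. The resulting differential module then has two degenerations: one has rank $\rk(X)^q$, and the other is a sum of Koszul complexes (Theorem \ref{structure theorem}). Tensoring one with the other provides the upper bound that a flag would have given.

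\section{Preliminaries}
All rings in this paper are commutative, Noetherian and of characteristic $2$. The material of this section comes from \cite{vdb}, where it is developed for modules with a flag. We include proofs because we need it without flags, and with explicit formulas.

\subsection*{Reminders on differential modules}
A \emph{differential $R$-module} is an $R$-module $V$ with an endomorphism $\delta$ of square zero. We call it \emph{free} if $V$ is free of finite rank. Two morphisms are homotopic if their sum has the form $\delta\eta+\eta\delta$. A short exact sequence of differential modules induces an exact triangle in homology. The tensor product of two differential modules has the differential $\delta\otimes1+1\otimes\delta$, and it preserves homotopy equivalences.

\begin{notation}
We write $\lambda_R(V)$, or just $\lambda(V)$, for the length of the $R$-module $H(V)$. We write $F^*$ for extension of scalars along the Frobenius of $R$. If $R$ is regular local of dimension $d$, then $F^*$ is exact by Kunz's theorem (see \cite{ku}). It therefore multiplies finite lengths by $2^d$, as it does so for the residue field.
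\end{notation}

\begin{defn}
A \emph{splitting} of a differential $R$-module $V$ consists of
\begin{itemize}
\item a decomposition $V=H\oplus E$ of differential modules, where $H$ is free of finite rank and has zero differential;
\item an endomorphism $\eta$ of $E$ with $\eta^2=0$ and $\delta\eta+\eta\delta=\id_E$.
\end{itemize}
We extend $\eta$ by zero on $H$, and write $i:H\to V$ and $p:V\to H$ for the inclusion and the projection.
\end{defn}

Over a field, every differential module with finite dimensional homology has a splitting.

\begin{lmm}\label{acyclic}
Let $R$ be a regular local ring. An acyclic free differential $R$-module has a splitting with $H=0$. A quasi-isomorphism of free differential $R$-modules is a homotopy equivalence.
\end{lmm}
\begin{proof}
If $X$ is acyclic and $B=\operatorname{im}\delta$, the sequence $0\to B\to X\to B\to0$ is exact. So $B$ is an $n$-th syzygy of itself for every $n$, hence free, and the sequence splits. This proves the first assertion. The second follows by applying the first to the cone.
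\end{proof}

\begin{rmk}\label{perturbation}
We will use the homological perturbation lemma in the following form (see \cite{cr}; a differential module may be regarded as a complex with the same term in every degree). Let $i:W\to V$ and $p:V\to W$ be morphisms of differential modules and let $\eta$ be an endomorphism of $V$ such that
\begin{equation*}
pi=\id,\qquad \id+ip=\delta\eta+\eta\delta,\qquad \eta i=0,\qquad p\eta=0,\qquad\eta^2=0.
\end{equation*}
Let $\beta$ be an endomorphism of $V$ with $(\delta+\beta)^2=0$ and $\eta\beta$ nilpotent. Then
\begin{equation*}
\delta'_W=\delta_W+\sum_{n\geq0}p\beta(\eta\beta)^ni
\end{equation*}
has square zero, and the maps
\begin{equation*}
i'=\sum_{n\geq0}(\eta\beta)^ni,\qquad p'=\sum_{n\geq0}p(\beta\eta)^n,\qquad \eta'=\sum_{n\geq0}\eta(\beta\eta)^n
\end{equation*}
satisfy the same conditions for $(W,\delta'_W)$ and $(V,\delta+\beta)$.
\end{rmk}

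\subsection*{The Tate construction}
\begin{construction}
Let $V$ be a differential $R$-module and $t\in R$. Let $\sigma$ be the involution of $V\otimes_RV$ which exchanges the factors. The operators $\delta\otimes1+1\otimes\delta$ and $1+\sigma$ commute and have square zero. Hence
\begin{equation*}
T_t(V)=\bigl(V\otimes_RV,\ \partial\bigr),\qquad\partial=\delta\otimes1+1\otimes\delta+t(1+\sigma),
\end{equation*}
is a differential module, functorial in $V$.

Assume that $t$ is a unit. If $v$ is a cycle, so is $v\otimes v$. For cycles $v,w$ and for any $u\in V$ we have
\begin{equation*}
v\otimes w+w\otimes v=\partial(t^{-1}v\otimes w),\qquad \delta u\otimes\delta u=\partial(u\otimes\delta u+t\,u\otimes u).
\end{equation*}
Thus $v\mapsto v\otimes v$ induces a natural $R$-linear map
\begin{equation*}
\varphi_V:F^*H(V)\to H(T_t(V)).
\end{equation*}
\end{construction}

\begin{lmm}\label{tate splitting}
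Let $t$ be a unit, let $(H,E,\eta)$ be a splitting of $V$ and let $v_1,\dots,v_\ell$ be a basis of $H$. Put
\begin{equation*}
H'=\bigoplus_aR\,v_a\otimes v_a,\qquad U=\bigoplus_{a<b}R\,v_a\otimes v_b\ \oplus\ (H\otimes E),\qquad E'=U\oplus\sigma U\oplus(E\otimes E),
\end{equation*}
and let $\pi$ be the projection of $U\oplus\sigma U$ onto $U$. Then $(H',E',\eta')$ is a splitting of $T_t(V)$, where
\begin{equation}\label{new homotopy}
\eta'=\begin{cases}t^{-1}\sigma\pi&\text{on }U\oplus\sigma U,\\ \eta\otimes1+t(\eta\otimes\eta)\sigma&\text{on }E\otimes E.\end{cases}
\end{equation}
In particular, $\varphi_V$ is an isomorphism.
\end{lmm}
\begin{proof}
The summands $H'$, $U\oplus\sigma U$ and $E\otimes E$ are stable under $\partial$, and $\partial$ vanishes on $H'$. Write $\Delta=\delta\otimes1+1\otimes\delta$ and $[a,b]=ab+ba$.

On $U\oplus\sigma U$ we have $\sigma\pi\sigma=1+\pi$. Hence $[1+\sigma,\sigma\pi]=1$ and $(\sigma\pi)^2=0$, while $[\Delta,\sigma\pi]=0$.

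On $E\otimes E$ put $\eta_1=\eta\otimes1$ and $\eta_2=1\otimes\eta$. Then
\begin{equation*}
[\Delta,\eta_1]=1,\qquad[1+\sigma,\eta_1]=(\eta_1+\eta_2)\sigma=[\Delta,\eta_1\eta_2\sigma],\qquad[1+\sigma,\eta_1\eta_2\sigma]=0.
\end{equation*}
It follows that $[\partial,\eta']=1$. Every term of $\eta'^2$ contains $\eta_1^2$ or $\eta_2^2$, so $\eta'^2=0$.
\end{proof}

\begin{prop}{\textup{(See \cite[Theorem E]{vdb} for modules with a flag)}}\label{frobenius}
Let $R$ be a regular local ring, $t\in R$ a unit and $X$ a free differential $R$-module. Then $\varphi_X$ is an isomorphism.
\end{prop}
\begin{proof}
We argue by induction on the projective dimension of $H(X)$, starting from $H(X)=0$. That case follows from Lemmas \ref{acyclic} and \ref{tate splitting}.

Otherwise, choose a minimal free cover $H\to H(X)$ and lift it to the cycles of $X$. Let $E=X\oplus X$ with differential $(a,b)\mapsto(0,a)$, mapped onto $X$ by $(a,b)\mapsto a+\delta b$. With $Y=H\oplus E$ we obtain an exact sequence of free differential modules
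\begin{equation*}
0\to C\to Y\to X\to0,
\end{equation*}
and $0\to H(C)\to H(Y)\to H(X)\to0$ is exact too. So $\varphi_C$ is an isomorphism by induction, and $\varphi_Y$ is one by Lemma \ref{tate splitting}.

Filter $T_t(Y)$ by $C\otimes C\subseteq C\otimes Y+Y\otimes C\subseteq Y\otimes Y$. The outer subquotients are $T_t(C)$ and $T_t(X)$. The middle one is $(C\otimes X)\oplus\sigma(C\otimes X)$, which is contracted by the first formula in (\ref{new homotopy}). This gives an exact triangle
\begin{equation*}
H(T_tC)\to H(T_tY)\to H(T_tX)\to H(T_tC).
\end{equation*}
By naturality of $\varphi$, its first map is $F^*$ applied to $H(C)\to H(Y)$, so it is injective. Its cokernel is $F^*H(X)$, and $\varphi_X$ identifies this cokernel with $H(T_tX)$.
\end{proof}

\subsection*{Lengths in families}
\begin{notation}
For a local ring $(R,\m)$ and an indeterminate $\tau$, put
\begin{equation*}
\widetilde R=R[\tau]_{(\m,\tau)},\qquad R(\tau)=\widetilde R_{\m\widetilde R}.
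\end{equation*}
Then $\widetilde R/\tau\widetilde R=R$. The extension $R\to R(\tau)$ is flat and preserves lengths. If $R$ is regular, then $R(\tau)$ is regular with the same regular system of parameters.
\end{notation}

\begin{lmm}\label{semicontinuity}
Let $C$ be a free differential $\widetilde R$-module such that $\lambda_R(C/\tau C)$ is finite. Then
\begin{equation*}
\lambda_{R(\tau)}\bigl(C\otimes_{\widetilde R}R(\tau)\bigr)\leq\lambda_R(C/\tau C).
\end{equation*}
\end{lmm}
\begin{proof}
Let $M=H(C)$. The module $M/\tau M$ embeds in $H(C/\tau C)$, so it has finite length and $\dim M\leq1$. On the subquotients $N$ of $M$, the function $\chi(N)=\len(N/\tau N)-\len(0:_N\tau)$ is defined and additive. It vanishes on the residue field, and it is positive on $\widetilde R/\p$ for every nonmaximal $\p$ in the support of $M$. A prime filtration of $M$ now gives $\len(M_{\m\widetilde R})\leq\chi(M)\leq\len(M/\tau M)$.
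\end{proof}

\begin{cor}\label{smith}
Let $R$ be a regular local ring of dimension $d$ and let $X$ be a free differential $R$-module with homology of finite length. Then $\lambda(X\otimes_RX)\geq2^d\lambda(X)$.
\end{cor}
\begin{proof}
By Lemma \ref{acyclic}, $X$ is contractible at every nonmaximal prime, so $\lambda(X\otimes_RX)$ is finite. Apply Lemma \ref{semicontinuity} to $C=T_\tau(X\otimes_R\widetilde R)$. Its reduction modulo $\tau$ is $X\otimes_RX$. By Proposition \ref{frobenius}, its homology over $R(\tau)$ has length $2^d\lambda(X)$.
\end{proof}

\section{The structure of iterated Tate constructions}
The aim of this section is to show that, after sufficiently many Tate constructions, a differential module with homology of finite length degenerates to a sum of Koszul complexes.

\begin{context}
From now on $k$ is a field of characteristic $2$. Unless otherwise stated, $Q=k[[x_1,\dots,x_d]]$ with $d\geq1$, and $\m$ is its maximal ideal.
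\end{context}

The number of steps is governed by the following invariant.

\begin{defn}\label{slope}
A \emph{weighting} of a free $Q$-module $Y$ of finite rank is a basis $(b_a)$ together with integers $(w_a)$. It defines a filtration
\begin{equation*}
Y^{\geq j}=\bigoplus_a\m^{\,j-w_a}b_a\qquad(j\in\Z),
\end{equation*}
where $\m^n=Q$ for $n\leq0$. Let $c\geq1$ be an integer. A free differential $Q$-module $X$ has \emph{slope at most $c$} if it is homotopy equivalent to a free differential module $Y$ with a weighting such that
\begin{equation}\label{artin rees}
\delta(Y)\cap Y^{\geq j+c}\subseteq\delta(Y^{\geq j})\qquad\text{for all }j\in\Z.
\end{equation}
\end{defn}

We do not require $\delta$ to preserve the filtration.

\begin{ex}\label{slope examples}
\leavevmode
\begin{enumerate}
\item Every free differential module has slope at most $c$ for some $c$, by the Artin--Rees lemma.
\item A bounded complex $Y=\bigoplus Y_n$ of finite free modules has slope at most $1$. Indeed, choose $c$ such that (\ref{artin rees}) holds when all weights are zero, and then give weight $cn$ to the basis of $Y_n$.
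\item Let $Y$ be a graded free module of finite rank over the standard graded ring $k[x_1,\dots,x_d]$, with generators in arbitrary degrees, and let $\delta$ be a differential of degree $c\geq1$. Then its completion has slope at most $c$. To see this, use the degrees of the generators as weights. If $\delta y$ has order at least $j+c$, the components of $y$ of degree less than $j$ are cycles and can be discarded.
\end{enumerate}
\end{ex}

We next record a convenient form of the resolution of a differential module by Koszul complexes. For a ring $K$, let $\Lambda_K$ be the exterior algebra on $e_1,\dots,e_d$ and let $\iota_1,\dots,\iota_d$ be the contractions with the dual basis. These commute and have square zero.

\begin{lmm}\label{koszul model}
Let $R$ be a regular local ring containing a field $K$, and let $a_1,\dots,a_d$ be a system of parameters. Regard $R$ as an algebra over $K[z]=K[z_1,\dots,z_d]$ through $z_\nu\mapsto a_\nu$. Let $V$ be a differential $K[z]$-module with a $K$-linear splitting $(H,E,\eta)$. Let $P$ be a free differential $R$-module, and let $\mu:V\to P$ be a $K[z]$-linear morphism which induces an isomorphism $R\otimes_{K[z]}H(V)\simeq H(P)$. Then $P$ is homotopy equivalent to $R\otimes_K\Lambda_K\otimes_KH$ with the differential $\sum_\nu a_\nu\iota_\nu+\omega$, where
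\begin{equation}\label{omega}
\omega=\sum_{n=1}^d\omega_n,\qquad\omega_n=p\beta(\eta\beta)^{n-1}i,\qquad\beta=\sum_\nu\iota_\nu\otimes z_\nu.
\end{equation}
\end{lmm}
\begin{proof}
Consider $W=R\otimes_K\Lambda_K\otimes_KV$ with the differential $\delta_V+\sum a_\nu\iota_\nu+\beta$. Define $W\to P$ by $a\otimes1\otimes v\mapsto a\mu(v)$, and by zero in positive exterior degree. This is a morphism because $\mu z_\nu=a_\nu\mu$.

The exterior degree gives a finite filtration of $W$. The first page of its spectral sequence is the Koszul complex of the operators $a_\nu+z_\nu$ on $R\otimes_KH(V)$, whose homology is $\Tor_*^{K[z]}(R,H(V))$. As $a_1,\dots,a_d$ is a regular sequence, $R$ is flat over $K[z]$. The second page is therefore $R\otimes_{K[z]}H(V)$, in exterior degree $0$, and $W\to P$ is a quasi-isomorphism.

Now apply Remark \ref{perturbation} to the differential $\delta_V+\sum a_\nu\iota_\nu$, the maps induced by $i,p,\eta$ and the perturbation $\beta$. The operator $\eta\beta$ is nilpotent because it lowers the exterior degree. We obtain a homotopy equivalence from the module in the statement to $W$. Its composite with $W\to P$ is a homotopy equivalence by Lemma \ref{acyclic}.
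\end{proof}

\begin{prop}\label{loewy slope}
Let $X$ be a free differential $Q$-module with $\m^LH(X)=0$, where $L\geq1$. Then $X$ has slope at most $L+1$.
\end{prop}
\begin{proof}
Apply Lemma \ref{koszul model} with $K=k$, $R=Q$, $V=P=X$ and $a_\nu=z_\nu=x_\nu$. We may then replace $X$ by
\begin{equation*}
Y=\Bigl(Q\otimes_k\Lambda_k\otimes_kH,\ \sum x_\nu\iota_\nu+\omega\Bigr),\qquad H=H(X).
\end{equation*}
Here $\omega_n$ lowers the exterior degree by $n$, and $\omega_1=\sum\iota_\nu\otimes x_\nu|_H$. Choose a basis of $H$ adapted to the $\m$-adic filtration and weight each of its elements by its order, which lies in $[0,L-1]$. Give each $e_\nu$ the weight $-L$. Then $\omega_1$ raises weights by at least $L+1$. For $n\geq2$, $\omega_n$ raises them by at least $nL-(L-1)\geq L+1$.

The Koszul complex $(Q\otimes_k\Lambda_k,\sum x_\nu\iota_\nu)$ is the product of its homogeneous strands. Splitting each strand over $k$, we obtain a $k$-linear splitting whose homotopy $\eta_0$ lowers the polynomial degree by $1$ and raises the exterior degree by $1$. So $\eta_0$ lowers weights by $L+1$, and $\omega\eta_0$ preserves the filtration of $Y$. Moreover, $\omega\eta_0$ is nilpotent: $\omega_1\eta_0$ preserves the exterior degree and raises the order in $H$, while its other terms lower the exterior degree.

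Apply Remark \ref{perturbation} with the perturbation $\omega$. The differential induced on $H$ is zero, because $\omega$ vanishes in exterior degree $0$. Hence $p'b=0$ for every boundary $b$ of $Y$, and so $b=\delta\eta'b$. Since $\eta'=\sum_n\eta_0(\omega\eta_0)^n$ lowers weights by at most $L+1$, condition (\ref{artin rees}) holds with $c=L+1$.
\end{proof}

\begin{construction}\label{tower}
Let $X$ be a free differential $Q$-module and let $q=2^e$, with $e\geq0$. Put $t=\tau^q\in\widetilde Q$. We define free differential $\widetilde Q$-modules by
\begin{equation*}
P_0=X\otimes_Q\widetilde Q,\qquad P_{j+1}=T_t(P_j).
\end{equation*}
The same element $t$ is used at each step. The rank of $P_e$ is $\rk(X)^q$.
\end{construction}

\begin{thm}\label{structure theorem}
In Construction \ref{tower}, assume that $X$ has slope at most $q$ and that $\ell=\lambda(X)$ is finite. Then there is a free differential $\widetilde Q$-module $G$ such that
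\begin{enumerate}
\item $G$ and $P_e$ become homotopy equivalent over $Q(\tau)$;
\item $G/\tau G$ is the direct sum of $\ell$ copies of the Koszul complex $\Kos(x_1^q,\dots,x_d^q)$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $R=Q(\tau)$, $K=k(\tau)\subseteq R$ and $\OO=k[\tau]_{(\tau)}\subseteq\widetilde Q$. By a lattice in a $K$-vector space we mean an $\OO$-submodule which spans it; it need not be finitely generated. Choose a homotopy equivalence $Y\to X$ and a weighting of $Y$ satisfying (\ref{artin rees}) with $c=q$.

\emph{Step 1: a second tower, over $K$.} Define differential $K$-modules by
\begin{equation*}
V_0=Y\otimes_kK,\qquad V_{j+1}=T_t(V_j),
\end{equation*}
where the tensor squares are now taken over $K$. Let $z_\nu$ act on $V_0$ as $x_\nu$, and on $V_{j+1}=V_j\otimes_KV_j$ as $z_\nu\otimes z_\nu$. These operators commute with one another and with the differential, so each $V_j$ is a differential $K[z]$-module.

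The map $Y\to X$ induces $\mu_0:V_0\to P_0\otimes_{\widetilde Q}R$. The formula $\mu_{j+1}(v\otimes w)=\mu_j(v)\otimes\mu_j(w)$ then defines $K$-linear morphisms
\begin{equation*}
\mu_j:V_j\to P_j\otimes_{\widetilde Q}R,\qquad\mu_jz_\nu=x_\nu^{2^j}\mu_j.
\end{equation*}
Let $R_j$ denote $R$ with the $K[z]$-algebra structure $z_\nu\mapsto x_\nu^{2^j}$. We claim that $\mu_j$ induces an isomorphism
\begin{equation}\label{descent}
R_j\otimes_{K[z]}H(V_j)\xrightarrow{\ \simeq\ }H(P_j\otimes_{\widetilde Q}R)
\end{equation}
and that $\dim_KH(V_j)=\ell$.

For $j=0$, both sides of (\ref{descent}) are $R\otimes_QH(X)$, because $H(X)$ has finite length. Assume the claim for $j$. By Lemma \ref{tate splitting}, the map $v\mapsto v\otimes v$ identifies $H(V_{j+1})$ with the base change of $H(V_j)$ along the Frobenius of $K$, compatibly with the $z_\nu$. Hence $R_{j+1}\otimes_{K[z]}H(V_{j+1})$ is the base change of $H(V_j)$ along the homomorphism $K[z]\to R$ which squares the elements of $K$ and sends $z_\nu$ to $x_\nu^{2^{j+1}}$. This homomorphism is $K[z]\to R_j$ followed by the Frobenius of $R$. Using Proposition \ref{frobenius}, we obtain
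\begin{equation*}
R_{j+1}\otimes_{K[z]}H(V_{j+1})\simeq F^*\bigl(R_j\otimes_{K[z]}H(V_j)\bigr)\simeq F^*H(P_j\otimes R)\simeq H(P_{j+1}\otimes R).
\end{equation*}
The composite sends the class of $v\otimes v$ to that of $\mu_j(v)\otimes\mu_j(v)$. Such classes generate the source, so the composite is induced by $\mu_{j+1}$. This proves the claim.

\emph{Step 2: lattices.} We show that each $V_j$ has a splitting $(H_j,E_j,\eta_j)$ and a lattice $V_j^\circ=H_j^\circ\oplus E_j^\circ$, with $H_j^\circ\subseteq H_j$ free of rank $\ell$ over $\OO$ and $E_j^\circ\subseteq E_j$, such that
\begin{equation}\label{estimates}
z_\nu V_j^\circ\subseteq\tau^{2^j}V_j^\circ,\qquad\eta_jV_j^\circ\subseteq\tau^{-q}V_j^\circ.
\end{equation}

We begin with $j=0$. The boundaries $B$ and the cycles $Z$ of $Y$ are closed subspaces, which we equip with the induced filtrations. Choose a homogeneous basis of $\operatorname{gr}B$ and extend it to one of $\operatorname{gr}Z$ and then to one of $\operatorname{gr}Y$. Lift the three groups of vectors to $B$, $Z$ and $Y$ respectively. As $Y$ is complete, their closed spans give a decomposition
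\begin{equation*}
Y=B\oplus H\oplus C
\end{equation*}
of filtered $k$-vector spaces, with $Z=B\oplus H$ and $\dim_kH=\ell$.

Let $\eta$ be the inverse of $\delta:C\to B$, extended by zero on $H\oplus C$. Then $(H,B\oplus C,\eta)$ is a splitting of $Y$ over $k$. If $b\in B\cap Y^{\geq n+q}$, then $b=\delta y$ with $y\in Y^{\geq n}$ by (\ref{artin rees}), and $\eta b$ is the component of $y$ in $C$. Therefore $\eta(Y^{\geq n+q})\subseteq Y^{\geq n}$. Extend this splitting to $V_0$ and put
\begin{equation*}
V_0^\circ=\sum_{n\in\Z}Y^{\geq n}\otimes_k\tau^{-n}\OO.
\end{equation*}
This lattice is compatible with the decomposition and satisfies (\ref{estimates}). The summand $H_0^\circ$ is finitely generated, hence free, because the filtration of $H$ is finite.

Now suppose that the data are given for $j$. Apply Lemma \ref{tate splitting} to an $\OO$-basis of $H_j^\circ$, and put $V_{j+1}^\circ=V_j^\circ\otimes_\OO V_j^\circ$. Torsion free $\OO$-modules are flat, so this is a lattice in $V_{j+1}$. It is stable under $\sigma$ and is the direct sum of its intersections with the four summands of that lemma. The operator $z_\nu\otimes z_\nu$ maps it into $\tau^{2^{j+1}}V_{j+1}^\circ$. Since $t=\tau^q$, each of the three operators
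\begin{equation*}
t^{-1}\sigma\pi,\qquad\eta_j\otimes1,\qquad t(\eta_j\otimes\eta_j)\sigma
\end{equation*}
in (\ref{new homotopy}) maps the relevant summand into $\tau^{-q}V_{j+1}^\circ$. This proves (\ref{estimates}) for $j+1$.

\emph{Step 3: the degeneration.} By (\ref{descent}), Lemma \ref{koszul model} applies to $\mu_e$ with $a_\nu=x_\nu^q$. So $P_e\otimes R$ is homotopy equivalent to $R\otimes_K\Lambda_K\otimes_KH_e$ with the differential $\sum x_\nu^q\iota_\nu+\omega$.

In formula (\ref{omega}), each term of $\omega_n$ contains $n$ of the operators $z_\nu$ and $n-1$ copies of $\eta_e$, while $i$ and $p$ preserve the lattices. As $2^e=q$, the estimates (\ref{estimates}) give
\begin{equation*}
\omega_n(\Lambda_\OO\otimes_\OO H_e^\circ)\subseteq\tau^{nq-(n-1)q}\,\Lambda_\OO\otimes_\OO H_e^\circ=\tau^q\,\Lambda_\OO\otimes_\OO H_e^\circ.
\end{equation*}
Thus $G=\widetilde Q\otimes_\OO\Lambda_\OO\otimes_\OO H_e^\circ$ is a differential $\widetilde Q$-submodule of $R\otimes_K\Lambda_K\otimes_KH_e$, and $\omega$ vanishes on $G/\tau G$. This module has both required properties.
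\end{proof}

\section{Rank inequalities}
\subsection*{Differential modules}
We first describe the example which limits any possible bound.

\begin{ex}\label{spinor}
Over $k[x,y]$, consider the differential module of rank $2$ given by
\begin{equation*}
\delta=\begin{bmatrix}xy&x^2\\y^2&xy\end{bmatrix}=\begin{bmatrix}x\\y\end{bmatrix}\begin{bmatrix}y&x\end{bmatrix}.
\end{equation*}
Its cycles are the multiples of the column $(x,y)$, and its boundaries are the multiples of that column by the ideal $(x,y)$. So its homology is $k$.

Take the tensor product over $k$ of $\lfloor d/2\rfloor$ copies in disjoint pairs of variables, together with the Koszul complex on $x_d$ if $d$ is odd. The result has rank $2^{\lceil d/2\rceil}$ and homology $k$, and it is graded with a differential of degree $2$. By Example \ref{slope examples}, its completion has slope at most $2$.

The ingredients of this example are not new. For modules of rank $2$ in two variables without a flag, see \cite{bd}. For $d$ even, the tensor product comes from the spinor matrix factorization of a quadric, pulled back along the inseparable map which underlies H.~Tango's bundle on $\mathbb P^5$ (see \cite{ta}).
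\end{ex}

\begin{thm}\label{rank theorem}
Let $q$ be a power of $2$ and let $X$ be a free differential $Q$-module of slope at most $q$ with nonzero homology of finite length. Then
\begin{equation*}
\rk(X)\geq2^{d/q}.
\end{equation*}
If $d$ is even, the least rank of such a module of slope at most $2$ is exactly $2^{d/2}$.
\end{thm}
\begin{proof}
Put $r=\rk(X)$, $\ell=\lambda(X)$ and $R=Q(\tau)$. Let $P=P_e$ and $G$ be as in Theorem \ref{structure theorem}. We use a subscript $R$ for extension of scalars to $R$, and a bar for reduction modulo $\tau$.

By Proposition \ref{frobenius}, applied $e$ times, $\lambda_R(P_R)=q^d\ell$. Corollary \ref{smith} and the first part of Theorem \ref{structure theorem} give
\begin{equation}\label{lower}
2^dq^d\ell\leq\lambda_R(P_R\otimes_RP_R)=\lambda_R(G_R\otimes_RP_R).
\end{equation}

Let $A=Q/(x_1^q,\dots,x_d^q)$. The kernel of $\Kos(x_1^q,\dots,x_d^q)\to A$ is a bounded exact complex. Its canonical truncations form a finite filtration with contractible subquotients, so it stays acyclic after tensoring with the free differential module $\overline P$. By the second part of Theorem \ref{structure theorem},
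\begin{equation}\label{upper}
\lambda_Q(\overline G\otimes_Q\overline P)=\ell\cdot\lambda_Q(A\otimes_Q\overline P)\leq\ell\cdot\len(A)\cdot\rk(\overline P)=\ell\,q^d\,r^q.
\end{equation}

Lemma \ref{semicontinuity}, applied to $G\otimes_{\widetilde Q}P$, shows that the right hand side of (\ref{lower}) is at most the left hand side of (\ref{upper}). As $\ell>0$, we conclude that $2^d\leq r^q$. The last assertion follows from Example \ref{spinor}.
\end{proof}

\begin{rmk}
For $q=1$, the theorem and Example \ref{slope examples} give back the bound $2^d$ of \cite{vdb} for bounded complexes and for graded differential modules of degree $1$. The latter is the algebraic form of Carlsson's conjecture at the prime $2$. For $q=2$ and $d$ odd, we only locate the least rank between $2^{d/2}$ and $2^{(d+1)/2}$.
\end{rmk}

\begin{cor}\label{loewy bound}
Let $(Q,\m)$ be any regular local ring of characteristic $2$ and dimension $d$. If $X$ is a free differential $Q$-module with $H(X)\neq0$ and $\m^LH(X)=0$, then $\rk(X)\geq2^{d/(2L)}$.
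\end{cor}
\begin{proof}
There is nothing to prove if $d=0$. Completion changes neither the rank nor the homology, so by Cohen's structure theorem we may assume that $Q=k[[x_1,\dots,x_d]]$. There is a power $q$ of $2$ with $L+1\leq q\leq2L$. Now combine Proposition \ref{loewy slope} with Theorem \ref{rank theorem}.
\end{proof}

\subsection*{Matrix factorizations}
Let $S=k[x_1,\dots,x_d]$ and let $f\in S$ be a nonzero form of degree $D\geq2$. Following D.~Eisenbud (see \cite{eis}), a \emph{matrix factorization} of $f$ of size $s$ is a pair $(A,B)$ of $s\times s$ matrices with $AB=BA=f\cdot\id$. It is \emph{graded} if $A$ and $B$ are homogeneous maps of graded free modules, and \emph{reduced} if their entries have no constant term. The singular locus of $f$ is the subscheme of $\mathbb A^d_k$ defined by $f$ and its partial derivatives.

\begin{construction}\label{mf to dm}
For a matrix $M$, let $M^{(2)}$ be the matrix obtained by squaring each entry. This operation respects sums and products. Given a matrix factorization $(A,B)$, put
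\begin{equation*}
\theta=\begin{bmatrix}0&A\\B&0\end{bmatrix},\qquad\delta=\theta^{(2)}+f\cdot\id.
\end{equation*}
As $\theta^2=f\cdot\id$, we have $\delta^2=0$. We denote by $X(A,B)$ the resulting free differential module of rank $2s$.
\end{construction}

\begin{lmm}\label{support}
Multiplication by $f^2$ and by each $(\partial f/\partial x_\nu)^2$ is homotopic to zero on $X(A,B)$.
\end{lmm}
\begin{proof}
If $\theta\gamma+\gamma\theta=g\cdot\id$, then $\delta\gamma^{(2)}+\gamma^{(2)}\delta=g^2\cdot\id$. For $g=f$ take $\gamma=\left[\begin{smallmatrix}0&A\\0&0\end{smallmatrix}\right]$. For $g=\partial f/\partial x_\nu$ take $\gamma=\partial\theta/\partial x_\nu$.
\end{proof}

\begin{cor}\label{mf bound}
Let $c$ be the codimension in $\mathbb A^d_k$ of the singular locus of $f$, and let $q\geq D$ be a power of $2$. Then every reduced graded matrix factorization of $f$ of size $s\geq1$ satisfies
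\begin{equation*}
s\geq2^{c/q-1}.
\end{equation*}
\end{cor}
\begin{proof}
We may assume that $k$ is algebraically closed. Assign degrees in $\frac12\Z$ to the basis vectors so that $\theta$ has degree $D/2$. After doubling these degrees, $X(A,B)$ is graded with a differential of degree $D$.

Choose a linear subspace of dimension $c$ which meets the singular locus only at the origin. Restrict $X(A,B)$ to it and complete at the origin. We obtain a free differential module of rank $2s$ over a power series ring in $c$ variables. Its homology has finite length by Lemma \ref{support}. The entries of its differential lie in the maximal ideal, so it is not contractible, and its homology is nonzero by Lemma \ref{acyclic}. Its slope is at most $D\leq q$ by Example \ref{slope examples}. Theorem \ref{rank theorem} gives $2s\geq2^{c/q}$.
\end{proof}

\begin{rmk}
Construction \ref{mf to dm} and Lemma \ref{support} apply equally to a power series $f$ and to matrix factorizations which are not graded. If $f$ has an isolated singularity, the inequality $\rk(X)\geq2^{d/2}$ for $X=X(A,B)$ reads $s\geq2^{d/2-1}$. For $d$ even this is the bound conjectured in \cite{bgs}. We have proved that inequality only in slope at most $2$. For larger slopes our argument needs several Tate constructions, and each of them squares the rank. We know of no free differential module in characteristic $2$ with nonzero homology of finite length and rank less than $2^{d/2}$.
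\end{rmk}

\end{document}
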